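\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\push}{\mathit{push}} \newcommand{\pop}{\mathit{pop}}
\newcommand{\Stop}{\mathit{Stop}} \newcommand{\size}{\mathit{size}}
\newcommand{\nx}{\mathit{nx}} \newcommand{\rest}{\mathit{rest}}
\newcommand{\lst}{\mathit{list}} \newcommand{\eps}{\varepsilon}

\title{Bisimilarity of Second-Order Context-Free Processes Is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
 \institute{}

\begin{document}
\maketitle

\begin{abstract}
  We study strong bisimilarity of second-order context-free processes,
  that is, of second-order pushdown systems with one control state.
  Such a process works on a stack of stacks. It can rewrite the top
  symbol, copy the top stack, or discard it. Bisimilarity is decidable
  at first order, and undecidable at second order when control states
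  are available. Jan\v{c}ar and Srba singled out the one-state case as
  the next one to explore. We prove it decidable, for normed and
  unnormed processes, under the usual convention that every stack
  symbol has a rule. The main step shows that a finite automaton can
  tell where a stack splits into prime processes. Guessing this
  automaton reduces the problem to first order. It follows that
  language equivalence is decidable for all of Stirling's second-order
  simple grammars.
\end{abstract}

\section{Introduction}

Context-free processes (BPA) are pushdown systems with a single control
state. Baeten, Bergstra and Klop \cite{bbk93} proved their bisimilarity
decidable in the normed case, extending the theorem of Korenjak and
Hopcroft on simple grammars \cite{kh66}. Christensen, H\"uttel and
Stirling \cite{chs95} removed the normedness assumption, and
S\'enizergues \cite{sen05} allowed control states.

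Higher-order pushdown systems replace the stack by nested stacks whose
top elements can be copied or discarded. For these systems, the main
known results on equivalence checking are negative. Broadbent and
G\"oller \cite{bg12} showed that bisimilarity is undecidable at order
two, even without silent steps. Xiao and Sun \cite{xs26} recently
showed that equivalence of deterministic systems is undecidable at
order four.

The second-order counterpart of BPA lies between these two groups of
results. Stirling \cite{sti06} studied it under the name of
\emph{second-order simple grammars}, and decided language equivalence
for a subclass of the deterministic ones. Jan\v{c}ar and Srba
\cite{js13} observed that the undecidability proofs at order two seem
to need several control states. They proposed the one-state case,
normed or not, as a target. To our knowledge it has remained open, as
has Stirling's problem for the full deterministic class.

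The methods used for BPA do not apply as they stand. There, a stack
behaves as the product of its symbols, so finitely many prime processes
suffice. Once copying is allowed, a symbol acts as an \emph{operator}
on what lies below it. There are infinitely many primes, and whether a
stack splits into factors is itself a question about bisimilarity.

Our main result is that bisimilarity of second-order context-free
processes is decidable. First, we prove that the stacks bisimilar to a
given stack form a regular set. So do the solutions $\varphi$ of an
equation $u\varphi\sim v\varphi$. Then we deduce that the norm of the
first prime factor of a stack is computed by a finite automaton.
Finally, we show that such an automaton turns the primes into the
configurations of a \emph{first-order} pushdown system. We do not
construct the automaton. We enumerate candidates and check each of them
with S\'enizergues' theorem.

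Several ingredients are classical. Prime decomposition of normed
processes is used as in \cite{hjm96}. Comparing two processes along a
shortest erasing run goes back to \cite{kh66}. The idea that an
equation either holds identically or has finitely many solutions comes
from \cite{chs95}. We also use the regularity of predecessor sets
\cite{bem97}, in the constrained form given by Bouajjani and Meyer
\cite{bm04}, and the annotation of stacks by automaton states
\cite{eks03}.

Section~\ref{sec:model} defines the model and states the result.
Section~\ref{sec:alg} sets up the algebra of processes.
Section~\ref{sec:reg} proves the regularity results, and
Section~\ref{sec:red} gives the reduction. Three routine proofs are
placed in the appendix.

\section{Second-order Context-free Processes}
\label{sec:model}

We use the operations of \cite{sti06,js13}.

\begin{definition}
  A \emph{system} consists of a finite stack alphabet $\Gamma$, a finite
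  set $\Sigma$ of actions, and finitely many rules $X\step a\theta$,
  with $X\in\Gamma$, $a\in\Sigma$ and
  $\theta\in\Gamma^*\cup\{\push,\pop\}$. Every symbol has at least one
  rule.

  A \emph{stack} is a word over $\Gamma$, with its top on the left. A
  \emph{configuration} is a sequence $\alpha_1:\dots:\alpha_n$ of
  nonempty stacks. The steps are
  \begin{alignat*}{2}
    X\varphi:C&\step a w\varphi:C
      &\quad&\text{if } X\step a w \text{ with } w\in\Gamma^*
      \text{ (a \emph{swap})},\\
    X\varphi:C&\step a X\varphi:X\varphi:C&&\text{if } X\step a\push,\\
    X\varphi:C&\step a C&&\text{if } X\step a\pop.
  \end{alignat*}
  An empty stack is deleted from the sequence. We write $\eps$ both for
  the empty stack and for the empty configuration.
\end{definition}

Thus $\eps$ is the only configuration without a step. A deadlock that
is to be distinguished from termination can be modelled by a loop on a
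fresh action.

A \emph{bisimulation} is a relation in which each step of either member
of a pair is matched by a step of the other, with the same action,
leading to a related pair. The largest bisimulation is written $\sim$.

\begin{example}
  Take the rules $X\step a\push$, $X\step b\eps$, $A\step a AA$,
  $A\step b\eps$ and $Y\step c\eps$. Then $X\sim A$, with pushes matched
  by swaps. But $XY\not\sim AY$, since only the first of these stacks
  copies $Y$.
\end{example}

The \emph{norm} $\nm C$ is the length of a shortest run from $C$ to
$\eps$, or $\infty$ if there is none. We call $C$ \emph{normed} if its
norm is finite. Norms are additive over ``$:$'', so a step that reduces
the norm is never a push. A configuration is \emph{proper} if every
stack lying below a normed stack is normed. All single stacks and all
normed configurations are proper.

\begin{theorem}
  \label{thm:main}
  Given a system and two proper configurations, it is decidable whether
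  they are bisimilar.
\end{theorem}

The next lemma records what the absence of control states implies. It
follows by induction on the length of the run. Its second item shows
that every configuration reachable from a single stack is proper.

\begin{lemma}
  \label{lem:copy}
  Let a run of $n$ steps, $p$ of which are pushes, lead from a stack
  $\alpha$ to $\alpha_1:\dots:\alpha_m$.
  \begin{enumerate}
  \item Each $\alpha_i$ is reachable from $\alpha$ by at most $n-p$
    swaps.
  \item For $i\ge2$, the top symbol of $\alpha_i$ has a push rule, and
    $\alpha_{i-1}$ is reachable from $\alpha_i$ by swaps.
  \end{enumerate}
\end{lemma}

For $w\in\Gamma^*$, let $\nu(w)$ be the least number of swaps leading
from $w$ to $\eps$. Let $\kappa(w)$ be the least length of a run from
$w$ made of swaps followed by a pop. Both may be infinite. We have
$\nu(uv)=\nu(u)+\nu(v)$, $\nu(w)\ge|w|$, and
\begin{equation}
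  \label{eq:norm}
  \nm{w\varphi}=\min\bigl(\kappa(w),\ \nu(w)+\nm\varphi\bigr).
\end{equation}
We call $w$ \emph{transparent} if $\nu(w)<\infty$, and \emph{sealed} if
$\kappa(w)=\infty$. By Lemma~\ref{lem:copy}, a run from $w\varphi$ needs
at least $\nu(w)$ steps to expose $\varphi$ in any copy. In particular,
if $w$ is not transparent, the behaviour of $w\varphi$ does not depend
on $\varphi$.

Throughout, $N\ge1$ is an upper bound on the finite values of $\nu(X)$
and $\kappa(X)$ for $X\in\Gamma$.

\section{Primes and Operators}
\label{sec:alg}

\subsection{Prime Decomposition}

A \emph{process} is a bisimilarity class of states of finitely branching
transition systems over $\Sigma$. The process with no step is written
$1$. The product $xy$ runs $x$ and continues as $y$ once $x$ has reached
$1$. The norm of $x$ is its distance to $1$, and $xy=x$ if $x$ is not
normed. In algebraic expressions we identify a configuration with its
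class, so that ``$:$'' becomes the product.

A step lowers the norm by at most one. For $\ell\le\nm x<\infty$, let
$\Stop(x,\ell)$ be the set of processes at which a run from $x$ can
first reach norm $\ell$. Let $x|_\ell$ be the process that behaves as
$x$ but terminates at that moment.

\begin{proposition}
  \label{prop:free}
  Let $x$ and $y$ be normed.
  \begin{enumerate}
  \item $\Stop(xy,\nm y)=\{y\}$ and $(xy)|_{\nm y}=x$.
  \item If $\Stop(x,\ell)=\{y\}$, then $x=(x|_\ell)\,y$.
  \item The normed processes form a free monoid.
  \end{enumerate}
\end{proposition}

The free generators are called \emph{primes}. By the first two items,
$x$ has a right factor of norm $\ell$ exactly when $\Stop(x,\ell)$ is a
singleton. For a stack, this set can be found without using pushes.

\begin{lemma}
  \label{lem:stop}
  Let $\alpha$ be a normed stack and $1\le\ell\le\nm\alpha$. Then
  $\Stop(\alpha,\ell)$ consists of the classes of the stacks of norm
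  $\ell$ that are reachable from $\alpha$ by swaps through stacks of
  norm greater than $\ell$.
\end{lemma}

\begin{proof}
  The bottom stack changes only when it is the only stack. Consider a
  run that first reaches norm $\ell$ at $C$. The bottom stack of $C$ has
  occurred in the run as a whole configuration, and its norm is at most
  $\ell$. Hence it equals $C$. Deleting from the run all excursions
  through configurations with several stacks leaves the required swaps.
  \qed
\end{proof}

Suppose that $w$ is sealed and $w\varphi$ is normed. Until $\varphi$ is
exposed, swaps lead to stacks $w'\varphi$ with $w'$ sealed, whose norm
is $\nu(w')+\nm\varphi$. Hence
$\Stop(w\varphi,\nm\varphi)=\{\varphi\}$, and
\begin{equation}
  \label{eq:sealed}
  w\varphi=x\cdot\varphi\quad\text{for some process $x$ of norm }\nu(w).
\end{equation}

\subsection{Stack Symbols as Operators}

A \emph{term} is a possibly empty product of \emph{blocks}. A block is
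either the variable $Z$ or an expression $X(t)$, where $X\in\Gamma$ and
$t$ is a term. We write $w(t)$ for $X_1(\cdots X_k(t)\cdots)$ when
$w=X_1\cdots X_k$. A term is \emph{guarded} if it does not begin with
the block $Z$. The swap, push and pop rules of $X$ give the following
steps, respectively:
\[
  X(s)\,t\step a w(s)\,t,\qquad
  X(s)\,t\step a X(s)\,X(s)\,t,\qquad
  X(s)\,t\step a t.
\]

Letting $Z$ behave as a process $x$ turns a term $t$ into a process
$t[x]$. If $t$ is guarded, the steps of $t[x]$ are exactly the steps
$t[x]\step a t'[x]$ with $t\step a t'$. Substitution is compositional:
$X(t)[x]$ depends only on $X$ and $t[x]$. For a stack $\varphi$, the
process $w(Z)[\varphi]$ is the class of $w\varphi$.

\begin{lemma}
  \label{lem:guard}
  Let $t$ be a guarded term.
  \begin{enumerate}
  \item For each $n\in\mathbb N$, there is at most one process $x$ of
    norm $n$ such that $t[x]=xy$ for some normed $y$.
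  \item The equation $x=t[x]$ has at most two solutions.
  \end{enumerate}
\end{lemma}

A term is \emph{derived} from $u(Z)$ if it is obtained from $u(Z)$ by
steps and by deletions of a leading block $Z$. Derived terms are
products of blocks $w(Z)$. They are the configurations reachable from
the stack $uZ$, if $Z$ is regarded as an extra symbol that erases
itself. Lemma~\ref{lem:copy} therefore applies to them.

\section{Regular Sets of Stacks}
\label{sec:reg}

Finite automata will read stacks from the bottom up. Fix an integer
$M>N+1$ that also exceeds $\kappa(w)+1$ whenever $w$ is the right-hand
side of a swap rule and $\kappa(w)$ is finite. The \emph{type} of a
stack $\varphi$ is $\min(\nm\varphi,M)$ if $\varphi$ is normed, and
$\infty$ otherwise. By \eqref{eq:norm}, a finite automaton computes
types.

Order the rules. For a nonempty normed stack $\alpha$, let $\nx(\alpha)$
be its successor by the first rule that reduces its norm. Again by
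\eqref{eq:norm}, the rule chosen for $X\varphi$ depends only on $X$ and
on the type of $\varphi$.

The goal of this section is the following theorem.

\begin{theorem}
  \label{thm:reg}
  For a nonempty normed stack $\alpha$, let $j(\alpha)$ be the norm of
  its first prime factor. Then $j(\alpha)\le N$, and each set
  $j^{-1}(i)$ is regular.
\end{theorem}

Nothing in this section needs to be effective.

\subsection{Bisimilarity Classes}

The \emph{height} $h(\alpha)$ of a stack is $\nu(w)$, where $w$ is its
longest transparent prefix. The class of $\alpha$ is determined by $w$
and by the next symbol, if there is one. Let $\size(\alpha)$ be the
least height of a stack bisimilar to $\alpha$. There are finitely many
classes of each size, and
$\size(v\psi)\le h(v)+\size(\psi)$ for all $v$ and $\psi$.

\begin{lemma}
  \label{lem:size}
  There is a constant $m_0$ such that, for every transparent word $u$
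  and every stack $\varphi$,
  \[
    \size(\varphi)\le\max\bigl(m_0,\ \size(u\varphi)-\nu(u)\bigr).
  \]
\end{lemma}

\begin{proof}
  By induction on $|u|$, it is enough to treat a single symbol $u=X$.
  Let $\beta\sim X\varphi$ have least height. We show that either
  $\size(\varphi)\le h(\beta)-\nu(X)$, or $\varphi$ lies in one of
  finitely many classes that depend only on the system.

  Suppose that $\beta$ does not begin with $N$ transparent symbols. Then
  its class belongs to a fixed finite set. So does the class of
  $\varphi$, which is reachable from it in at most $N$ steps.

  Otherwise, write $\beta=w\psi$ with $w$ transparent and $|w|=N$. We
  have $\nu(X)\le\nu(w)$. Hence the run of length $\nu(X)$ from
  $X\varphi$ to $\varphi$ is matched by a run from $w(Z)$ to some term
  $t$, and $\varphi=t[\psi]$. Let $f\le\infty$ be the least number of
  steps from $t$ to an unguarded term. By Lemma~\ref{lem:copy},
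  $\nu(X)+f\ge\nu(w)$.

  If equality holds, the same lemma shows that the run to $t$ contains
  no push. Then $t=w'(Z)$ with $\nu(w')=f$, and
  $\size(\varphi)\le h(w'\psi)=h(\beta)-\nu(X)$.

  Assume now that $\nu(X)+f>\nu(w)$. The term $X(t)$ needs at least
  $\nu(X)$ steps to enter a copy of $t$, and then at least $f$ steps to
  expose $Z$ in that copy. So all terms reachable from $X(t)$ within
  $\nu(w)$ steps are guarded. The process $X(t)[\psi]$ equals
  $X\varphi$, and hence $w\psi$, which reaches $\psi$ in $\nu(w)$ steps.
  Therefore $\psi=s[\psi]$ for some guarded term $s$ reachable from
  $X(t)$ in $\nu(w)$ steps. There are finitely many choices of $X$, $w$,
  $t$ and $s$. By Lemma~\ref{lem:guard}, there are finitely many
  possible classes for $\psi$, and so for $\varphi=t[\psi]$. \qed
\end{proof}

\begin{proposition}
  \label{prop:class}
  The set of stacks bisimilar to a given stack is regular.
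\end{proposition}

\begin{proof}
  Let $m\ge m_0$ be at least the size of the given stack. Call a stack
  \emph{large} if its size exceeds $m$. An automaton can maintain the
  class of the part read so far when that part is not large, and a
  special state when it is. Indeed, if $X$ is not transparent, the class
  of $X\varphi$ does not depend on $\varphi$. If $X$ is transparent and
  $\varphi$ is large, then $X\varphi$ is large by Lemma~\ref{lem:size}.
  In all other cases, the class of $\varphi$ determines that of
  $X\varphi$. \qed
\end{proof}

\subsection{Equations in One Unknown Stack}

We next solve equations $u\varphi\sim v\varphi$. The delicate case
arises when one side exposes $\varphi$ and the other does not. Such an
equation can make $\varphi$ periodic, so that uniqueness of guarded
solutions is not enough. Copying rules out long periodic solutions.

\begin{lemma}
  \label{lem:period}
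  Let $s=Zs'$ and $t$ be derived from $u(Z)$ and $v(Z)$ respectively,
  with $t$ guarded. Up to bisimilarity, only finitely many normed stacks
  $\varphi$ satisfy $s[\varphi]=t[\varphi]$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:copy}(2), every block of $s'$ has the form $w(Z)$,
  where $w$ is transparent and its first symbol has a push rule. So
  $s'[\varphi]$ is normed, and $\varphi\cdot s'[\varphi]=t[\varphi]$ is
  an equation in the free monoid of normed processes. By
  Lemma~\ref{lem:guard}(1), it is enough to bound $n=\nm\varphi$. All
  constants below are independent of $\varphi$.

  If no block of $t$ has a sealed word, then \eqref{eq:norm} bounds
  $\nm{t[\varphi]}$, and hence $n$. Otherwise, apply \eqref{eq:sealed}
  to the first block whose word is sealed. This gives
  \[
    \varphi\cdot s'[\varphi]=x\cdot\varphi\cdot y,
    \qquad 1\le\nm x\le c,
  \]
  for a constant $c$. The lower bound holds because $t$ is guarded.

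  Comparing norms shows that $s'$ is nonempty. Let $w(Z)$ be its first
  block, and let $p$ be the first prime of $w\varphi$. Read as words
  over primes, $\varphi p$ is a prefix of $x\varphi$, and hence of
  $x\varphi p$. Thus $\varphi p$ is a prefix of $xxx\cdots$, and $p$
  occurs in $x$. Consequently, whenever $m+c<n$, the process $\varphi$
  has a right factor $pr$ with
  \[
    m<\nm{pr}\le m+c.
  \]

  Write $w\varphi=pq$. The push rule gives a step from $pq$ to $pqpq$.
  Cancelling $q$, we obtain a step from $p$ to $pqp=(w\varphi)\,p$.
  After $\nu(w)$ further steps, this process reaches $\varphi p$. So in
  $T=\nu(w)+1$ steps, $pr$ reaches a process of finite norm greater than
  $n$.

  Choose the constant $m$ to be at least every finite value of $\nu$ and
  $\kappa$ on words of length at most $T$. We may assume $m+c<n$. The
  factor $pr$ is reachable from $\varphi$ by steps that reduce the norm,
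  so it is the class of a single stack $\gamma$. Since $\nm\gamma>m$,
  equation \eqref{eq:norm} gives $\gamma=w'\gamma'$ with $w'$ sealed of
  length $T$. In particular, $\nm{\gamma'}\le m+c$.

  Within $T$ steps, $\gamma$ reaches only configurations made of at most
  $T+1$ stacks $w''\gamma'$, where $w''$ ranges over a fixed finite set.
  By \eqref{eq:norm}, the finite norms of these configurations are
  bounded by a constant. This bounds $n$. \qed
\end{proof}

\begin{proposition}
  \label{prop:eq}
  For all $u,v\in\Gamma^*$, the set $\{\varphi\mid u\varphi\sim
  v\varphi\}$ is regular.
\end{proposition}

\begin{proof}
  We first consider normed solutions. Let $R$ be the set of pairs
  $(s,t)$, derived from $u(Z)$ and $v(Z)$, such that
  $s[\varphi]=t[\varphi]$ holds for infinitely many classes of normed
  stacks. Let $(s,t)\in R$.

  If both terms are guarded, then by finite branching and the pigeonhole
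  principle every step of one is matched by a step of the other, leading
  to a pair in $R$. Otherwise, Lemma~\ref{lem:period} gives $s=Zs'$ and
  $t=Zt'$. As in the proof of that lemma, $s'[\varphi]$ and
  $t'[\varphi]$ are normed. We can therefore cancel $\varphi$, and
  $(s',t')\in R$.

  It follows that, for any process $x$, the pairs
  $(y\cdot s[x],\,y\cdot t[x])$ with $(s,t)\in R$ and $y$ arbitrary form
  a bisimulation. So either every normed stack is a solution, or the
  normed solutions form finitely many classes.

  For unnormed solutions, define $R$ in the same way using unnormed
  stacks. A pair $(Zs',t)$ with $t$ guarded is not in $R$, because its
  equation reads $\varphi=t[\varphi]$ and Lemma~\ref{lem:guard}(2)
  applies. A pair $(Zs',Zt')$ is solved by every unnormed process.
  Hence the same alternative holds for unnormed stacks. Normedness is a
  regular property, so Proposition~\ref{prop:class} concludes the proof.
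  \qed
\end{proof}

\subsection{The First Prime of a Stack}

Fix $1\le\ell<N$, and let $K_\ell$ be the regular set of normed stacks
of norm greater than $\ell$. For a normed stack $\alpha$ of norm at
least $\ell$, let $\delta(\alpha)$ be the stack of norm $\ell$ in the
sequence $\alpha,\nx(\alpha),\nx^2(\alpha),\ldots$

Let $u$ be a symbol or the right-hand side of a swap rule. Starting from
$u\varphi$, this sequence either exposes $\varphi$ while the norm is
still greater than $\ell$, or it does not. Accordingly,
\begin{equation}
  \label{eq:delta}
  \delta(u\varphi)=\delta(\varphi)\qquad\text{or}\qquad
  \delta(u\varphi)=v\varphi
\end{equation}
for some word $v$. The case that applies, and the word $v$, depend only
on $u$ and the type of $\varphi$. So $v$ ranges over a finite set $V$.
It also follows from \eqref{eq:delta} that preimages of regular sets
under $\delta$ are regular.

\begin{lemma}
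  \label{lem:local}
  For each swap rule $X\step a w$, the set of stacks $\varphi$ such that
  $X\varphi\in K_\ell$, $w\varphi$ is normed and
  $\delta(X\varphi)\sim\delta(w\varphi)$ is regular.
\end{lemma}

\begin{proof}
  Split according to the type of $\varphi$ and apply \eqref{eq:delta} to
  both sides. The condition becomes trivial, or an equation covered by
  Proposition~\ref{prop:eq}, or an equation
  $v_0\varphi\sim\delta(\varphi)$ with $v_0\in V$ and
  $\varphi\in K_\ell$. Only the last case needs an argument.

  Write $\varphi=uY\psi$, where $Y$ is the deepest symbol of $\varphi$
  that is rewritten on the way to $\delta(\varphi)$. Then $u$ is
  transparent and $\delta(\varphi)=v\psi$ for some $v\in V$. The
  equation becomes
  \[
    v_0uY\psi\sim v\psi .
  \]
  Let $d$ be the largest height of a word in $V$. There are finitely
  many triples $(u,Y,v)$ with $|u|<d$. Each of them arises under a
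  regular condition on $\psi$, and contributes a regular set of
  solutions by Proposition~\ref{prop:eq}.

  We claim that for a solution with $|u|\ge d$, the common class has
  size at most $m_0+d$. This is clear if $v_0$ or $v$ is not
  transparent. Otherwise $Y$ is transparent too, since swaps lead from
  $Y$ to $v$. Lemma~\ref{lem:size} then gives
  \[
    \size(\psi)\le\max\bigl(m_0,\ \size(\psi)+\nu(v)-\nu(v_0uY)\bigr).
  \]
  Since $\nu(v_0uY)>d\ge\nu(v)$, we get $\size(\psi)\le m_0$, which
  proves the claim.

  The remaining solutions are therefore covered by the following
  condition: $v_0\varphi$ and $\delta(\varphi)$ lie in the same class,
  of size at most $m_0+d$. This condition implies the equation. It is
  regular by Proposition~\ref{prop:class}, as there are finitely many
  such classes. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:reg}]
  By Proposition~\ref{prop:free}, $j(\alpha)$ is the least $i\ge1$ such
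  that $\Stop(\alpha,\nm\alpha-i)$ is a singleton. Let $\alpha=X\varphi$.

  Suppose that $X$ is sealed. Then $j(\alpha)\le\nu(X)\le N$ by
  \eqref{eq:sealed}. For $i\le\nu(X)$, Lemma~\ref{lem:stop} shows that
  the stop set consists of the classes of the stacks $w\varphi$, where
  $w$ ranges over a finite set depending only on $X$ and $i$. Being a
  singleton is thus a finite conjunction of equations
  $w\varphi\sim w'\varphi$. This is regular by
  Proposition~\ref{prop:eq}.

  If $X$ is not sealed, then $\nm\alpha\le N$. The stop set at level $0$
  is always a singleton. It remains to show that, for $1\le\ell<N$, the
  stacks $\alpha\in K_\ell$ for which $\Stop(\alpha,\ell)$ is a
  singleton form a regular set.

  Call $\beta\in K_\ell$ \emph{bad} if a swap leads from $\beta$ to a
  normed stack $\beta'$ with $\delta(\beta)\not\sim\delta(\beta')$. The
  bad stacks form a regular set by Lemma~\ref{lem:local}. Suppose that a
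  bad stack $\beta$ is reachable from $\alpha$ by swaps within $K_\ell$.
  Then $\delta(\beta)$ and $\delta(\beta')$ are two different elements
  of $\Stop(\alpha,\ell)$. If no bad stack is reachable in this way, the
  class of $\delta$ is constant along each run described in
  Lemma~\ref{lem:stop}. The stop set is then $\{\delta(\alpha)\}$.

  The swap rules form an ordinary context-free process. In such a
  process, the stacks that can reach a regular set while staying inside
  a regular set form a regular set \cite{bem97,bm04}. This completes the
  proof. \qed
\end{proof}

\section{Reduction to First Order}
\label{sec:red}

We use the following result of S\'enizergues \cite{sen05}; see
\cite{jan21} for another proof. Consider first-order pushdown systems in
which every silent step pops a symbol and is the only step available
from its source. After silent steps are contracted, bisimilarity of
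configurations of such systems is decidable.

\begin{definition}
  A \emph{guess} is a function $g$ from nonempty normed stacks to
  $\{1,\dots,N\}$, given by a finite automaton, such that
  $g(\alpha)\le\nm\alpha$, and $g(X\varphi)\le\nu(X)$ whenever $X$ is
  sealed.
\end{definition}

Both conditions can be checked using types, so guesses can be
enumerated. By Theorem~\ref{thm:reg} and \eqref{eq:sealed}, $j$ is a
guess.

Fix a guess $g$, and put $\rest(\alpha)=\nx^{g(\alpha)}(\alpha)$. Define
lists of stacks by
\[
  \lst(\eps)=(),\qquad \lst(\alpha)=(\alpha)\cdot\lst(\rest(\alpha)).
\]
For a normed configuration, $\lst$ is the concatenation of the lists of
its stacks. The intention is that each member of a list stands for its
own first prime.

With each step $\alpha\step a C$ between a stack and a normed
configuration we associate a \emph{child list} $\lambda$.
\begin{enumerate}
\item For a push, $\lambda=\lst(\alpha)\cdot(\alpha)$. Note that
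  $\lst(C)=\lambda\cdot\lst(\rest(\alpha))$.
\item Otherwise, $C$ is a single stack, possibly empty. Write
  $\lst(C)=\lambda\cdot\lst(\alpha'')$, where $\lambda$ consists of the
  members of norm greater than $\nm{\rest(\alpha)}$. We call the pair
  $(\rest(\alpha),\alpha'')$ an \emph{obligation}.
\end{enumerate}

We now define a transition system $\mathcal T_g$. It has a state
$P(\alpha)$ for each nonempty normed stack, a state $U(\alpha)$ for each
unnormed stack, and states $W(\lambda)$ and $S(\lambda)$ for each list.
\begin{itemize}
\item Each step $\alpha\step a C$ of a normed stack gives
  $P(\alpha)\step a W(\lambda)$ if $C$ is normed, with child list
  $\lambda$. If $C$ is not normed, it is a single stack, and the step
  gives $P(\alpha)\step a U(C)$.
\item Each swap $\alpha\step a\alpha'$ of an unnormed stack gives
  $U(\alpha)\step a U(\alpha')$. Each push gives
  $U(\alpha)\step a U(\alpha)$. An unnormed stack has no pop step.
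\item Using four fresh actions,
  \begin{align*}
    W(\lambda\cdot(\beta))&\step{\mathit{last}}P(\beta), &
    W(\lambda\cdot(\beta))&\step{\mathit{init}}S(\lambda),\\
    S((\beta)\cdot\lambda)&\step{\mathit{first}}P(\beta), &
    S((\beta)\cdot\lambda)&\step{\mathit{next}}S(\lambda).
  \end{align*}
\end{itemize}

The states $W(\lambda)$ are what removes the second order. A first-order
system cannot scan $\lst(\alpha)$ and afterwards return to $\alpha$. It
can, however, offer the scan and the last member $\alpha$ as two
separate branches.

Write $\lambda\approx\mu$ if the two lists have the same length and
$P(\beta)\sim P(\beta')$ for all corresponding members $\beta$ and
$\beta'$. Each of $S(\lambda)\sim S(\mu)$ and $W(\lambda)\sim W(\mu)$ is
equivalent to $\lambda\approx\mu$. Moreover $U(\alpha)\sim\alpha$, and
no state $U(\alpha)$ is bisimilar to a state $W(\lambda)$. A guess is
\emph{valid} if $\lst(\beta)\approx\lst(\beta')$ for every obligation
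$(\beta,\beta')$.

\begin{lemma}[Effectiveness]
  \label{lem:eff}
  Given a guess, one can decide whether it is valid, and whether
  $\lst(C)\approx\lst(D)$ for given normed configurations $C$ and $D$.
\end{lemma}

The proof, in the appendix, presents the relevant part of $\mathcal T_g$
as a first-order pushdown system.

\begin{lemma}[Soundness]
  \label{lem:sound}
  If $g$ is valid and $\lst(C)\approx\lst(D)$, then $C\sim D$.
\end{lemma}

\begin{proof}
  We show that the pairs of normed configurations with
  $\lst(C)\approx\lst(D)$, together with $\sim$, form a bisimulation. If
  one of $C$ and $D$ is empty, so is the other. Otherwise, let
  $C=\alpha:C'$ and $D=\beta:D'$. Then $P(\alpha)\sim P(\beta)$, and
  \[
    \mu:=\lst(\rest(\alpha))\cdot\lst(C')\ \approx\
    \lst(\rest(\beta))\cdot\lst(D')=:\mu'.
  \]

  Consider a step $C\step a C_1$ with $C_1$ normed. It gives a step
  $P(\alpha)\step a W(\lambda)$, and $\lst(C_1)\approx\lambda\cdot\mu$.
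  For a push this is an equality, and otherwise it follows from
  validity. The step of $P(\alpha)$ is matched by some
  $P(\beta)\step a W(\lambda')$ with $\lambda\approx\lambda'$. That step
  comes from a step $D\step a D_1$ with
  $\lst(D_1)\approx\lambda'\cdot\mu'$. Hence
  $\lst(C_1)\approx\lst(D_1)$.

  If $C_1$ is not normed, then $C_1=\alpha':C'$ with $\alpha'$ unnormed,
  and $P(\alpha)\step a U(\alpha')$. This is matched by some
  $P(\beta)\step a U(\beta')$ with $\alpha'\sim\beta'$. Then
  $D\step a\beta':D'$, and $C_1\sim\alpha'\sim\beta'\sim\beta':D'$. \qed
\end{proof}

\begin{lemma}[Completeness]
  \label{lem:compl}
  The guess $j$ is valid. For this guess, any two bisimilar normed
  configurations $C$ and $D$ satisfy $\lst(C)\approx\lst(D)$.
\end{lemma}

\begin{proof}
  Let $\pi(\alpha)$ be the first prime of $\alpha$. By
  Proposition~\ref{prop:free}(1), we have
  $\alpha=\pi(\alpha)\cdot\rest(\alpha)$. So applying $\pi$ to the
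  members of $\lst(C)$ gives the prime factorization of $C$.

  Each step $\alpha\step a C$ corresponds to a step
  $\pi(\alpha)\step a y$ with $C=y\cdot\rest(\alpha)$, and conversely.
  If $C$ is not normed, then $y=C$. Suppose that $C$ is normed. For a
  push, cancellation gives $y=\alpha\cdot\pi(\alpha)$. For the other
  steps, the factorization of $C$ is that of $y$ followed by that of
  $\rest(\alpha)$, and in particular $\alpha''\sim\rest(\alpha)$. In
  both cases, $\pi$ maps the child list to the prime factorization of
  $y$.

  Relate $P(\alpha)$ to $P(\beta)$ when $\pi(\alpha)=\pi(\beta)$. Relate
  two $W$-states, or two $S$-states, when their lists have the same
  image under $\pi$. Relate bisimilar $U$-states. By the previous
  paragraph and uniqueness of factorization, this is a bisimulation.
  Hence bisimilar normed configurations have $\approx$-equivalent lists.
  The two members of each obligation are bisimilar, so $j$ is valid.
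  \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
  Norms are computable, and configurations with different norms are not
  bisimilar. An unnormed proper configuration has an unnormed top stack
  $\alpha$, and is bisimilar to $U(\alpha)$. The $U$-states form a
  first-order system, so this case is decidable.

  Let $C$ and $D$ be normed. Enumerate the guesses, and accept on
  finding a valid one for which $\lst(C)\approx\lst(D)$. By
  Lemmas~\ref{lem:eff}, \ref{lem:sound} and \ref{lem:compl}, this
  accepts exactly when $C\sim D$. Non-bisimilarity is semi-decidable,
  because in a finitely branching system it is witnessed at some finite
  depth. Running the two procedures in parallel decides the problem.
  \qed
\end{proof}

A system is \emph{deterministic} if each symbol has at most one rule for
each action. The \emph{language} of a configuration is the set of words
labelling its runs to $\eps$. In the next statement, symbols without
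rules and arbitrary configurations are allowed.

\begin{corollary}
  Language equivalence of deterministic second-order simple grammars is
  decidable.
\end{corollary}

\begin{proof}
  Unnormed configurations have the empty language, so assume that both
  are normed. Annotate each stack symbol with a bit telling whether the
  stack below it is normed. By \eqref{eq:norm}, swaps can maintain these
  bits, and the annotated top symbol determines whether a rule leads to
  an unnormed stack. Delete the rules that do. Languages are unchanged,
  and all reachable configurations are now normed. A symbol left without
  rules never reaches the top, so it can be given a dummy rule. For
  deterministic systems whose reachable configurations are all normed,
  language equivalence coincides with bisimilarity. \qed
\end{proof}

\section{Conclusion}

We have shown that bisimilarity becomes decidable at order two when
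control states are removed. The reason is that a push then creates two
copies that start in the same way. This makes prime factorization a
regular property of stacks, and the primes themselves form a first-order
system.

Some questions remain. Our algorithm combines two semi-decision
procedures and gives no complexity bound. Such a bound would follow from
a bound on the automaton of Theorem~\ref{thm:reg}. We have also not
treated improper initial configurations, or the variant in which a
symbol without rules is identified with successful termination. Neither
can arise for normed processes. Both place an unnormed process after a
normed one, where cancellation fails. Finally, equivalence of
deterministic second-order systems with control states is still open.

\appendix
\section{Appendix}

\subsection{Prime decomposition}

\begin{proof}[of Proposition~\ref{prop:free}]
  A run from $xy$ visits processes $x'y$, of norm $\nm{x'}+\nm y$, until
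  $x'=1$. This gives the first item.

  For the second item, relate $x'$ to $(x'|_\ell)\,y$ for each normed
  $x'$ reached from $x$ before the norm equals $\ell$. A step from $x'$
  leads to another such process, to $y$, or to an unnormed process.
  Truncation and right multiplication leave an unnormed process
  unchanged. Together with the identity, the relation is therefore a
  bisimulation.

  For the third item, let $xy=x'y'$, with all four processes normed and
  $\nm x\le\nm{x'}$. Let $r$ be reached from $x'$ by $\nm x$ steps that
  reduce the norm. Then $ry'\in\Stop(xy,\nm y)$, so $y=ry'$. Truncating
  $xry'=x'y'$ at level $\nm{y'}$ gives $x'=xr$. The monoid is thus
  equidivisible, and it has an additive length that vanishes only at
  $1$. By Levi's lemma, it is free. \qed
\end{proof}

\subsection{Guarded equations}

\begin{proof}[of Lemma~\ref{lem:guard}]
  Let $x\equiv_0y$ mean $\nm x=\nm y$. Let $x\equiv_{k+1}y$ mean that the
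  norms are equal, and that each step of either process is matched by a
  step of the other up to $\equiv_k$. By finite branching, the
  intersection of these relations is equality. By induction on $k$,
  products and truncations preserve $\equiv_k$.

  We claim that $x\equiv_ky$ implies $s[x]\equiv_ks[y]$ for every term
  $s$, and $s[x]\equiv_{k+1}s[y]$ if $s$ is guarded. The norm of $s[x]$
  depends only on $s$ and $\nm x$, as in \eqref{eq:norm}. This gives the
  first assertion for $k=0$. The first assertion for $k$ gives the
  second for $k$, by matching each step of $s$ with itself. The second
  for $k$ gives the first for $k+1$, since every term is a power of $Z$
  followed by a guarded term.

  For item 1, note that a solution of norm $n$ satisfies $x=t[x]|_\ell$,
  where $\ell$ depends only on $t$ and $n$. Two such solutions are
  related by $\equiv_0$. By the claim, they are then related by every
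  $\equiv_k$, and so they are equal.

  For item 2, the same argument gives at most one solution of each norm,
  including $\infty$. Let $x$ be a normed solution. A terminating run of
  $t[x]$ that exposes $Z$ has more than $\nm x$ steps, because $t$ is
  guarded. So $\nm x$ is the least length of a run from $t$ to the empty
  term through guarded terms. This number depends only on $t$. \qed
\end{proof}

\subsection{The first-order system}

\begin{proof}[of Lemma~\ref{lem:eff}]
  A first-order system can test regular properties of its stack, by
  annotating each symbol with the automaton state reached below it. It
  can also rewrite a bounded top part of the stack. To do so, it loads
  that part into its control by silent pops, and writes the result back
  with its next visible step. We use both devices freely. In particular,
  the system can evaluate types and $g$, and apply $\nx$ a bounded
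  number of times. We represent each relevant state of $\mathcal T_g$ by
  a control state and one stack.

  We first record a consequence of the definition of a guess. Suppose
  that $w$ is sealed and $w\varphi$ is normed. Then
  \begin{equation}
    \label{eq:suffix}
    \lst(\varphi)\text{ is a suffix of }\lst(w\varphi).
  \end{equation}
  Indeed, until $\varphi$ is exposed, the iterates of $\nx$ have the form
  $Yw'\varphi$ with $Y$ sealed, and $g(Yw'\varphi)\le\nu(Y)$. So $\rest$
  cannot jump over $\varphi$.

  Write $\lst_\ell(\beta)$ for the members of $\lst(\beta)$ of norm
  greater than $\ell$. The child lists of a stack $\alpha=X\varphi$ are
  of three kinds.
  \begin{enumerate}
  \item The step is a swap and $X$ is sealed. Then
    $\nm{\rest(\alpha)}\ge\nm\varphi$. By \eqref{eq:suffix}, the child
    list is $(w_1\varphi,\dots,w_r\varphi)$, where $r$ and the lengths
    $|w_i|$ are bounded. These words are determined by regular tests on
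    $\varphi$, and are kept in the control.
  \item The step is a swap or a pop, and $X$ is not sealed. The child
    list is $\lst_\ell(\beta)$, where $\beta$ is the successor stack and
    $\ell=\nm{\rest(\alpha)}<N$. We keep $\ell$ in the control and
    $\beta$ on the stack.
  \item The step is a push. The child list is
    $\lst_0(\alpha)\cdot(\alpha)$, and we keep $\alpha$ on the stack.
  \end{enumerate}

  The steps of $W$ and $S$ on lists of the first kind are immediate. For
  the third kind, $W$ moves to $P(\alpha)$ or to $S(\lst_0(\alpha))$
  without changing the stack.

  Next, consider $S$ on a list $\lst_\ell(\beta)$, possibly with its last
  member removed, which is recorded by a flag. Emptiness is the regular
  test $\nm\beta\le\ell$, or $\nm{\rest(\beta)}\le\ell$ when the flag is
  set and $\beta$ is nonempty. The action $\mathit{first}$ keeps $\beta$,
  and $\mathit{next}$ replaces it by $\rest(\beta)$. Whenever a pop rule
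  produces the empty stack, this is recorded in the control. For
  $W(\lst_\ell(\beta))$, the action $\mathit{init}$ sets the flag.

  The only unbounded operation is to find the last member of a nonempty
  list $\lst_\ell(\beta)$. While the top symbol is sealed and the stack
  below it has norm greater than $\ell$, pop that symbol silently. By
  \eqref{eq:suffix}, this preserves the last member. When the loop stops,
  the norm is at most $2N$, so a bounded rewriting finishes the search.
  All silent steps are deterministic pops. S\'enizergues' theorem
  therefore decides whether $P(\alpha)\sim P(\beta)$, and hence decides
  $\approx$ on given lists.

  To decide validity, add states $G_1(\alpha)$ and $G_2(\alpha)$ for all
  stacks $\alpha$. For each $X\in\Gamma$, add steps
  $G_i(\alpha)\step X G_i(X\alpha)$. For each rule $\rho$ that yields an
  obligation $(\rest(\alpha),\alpha'')$ at $\alpha$, add
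  \[
    G_1(\alpha)\step\rho S(\lst(\rest(\alpha))),\qquad
    G_2(\alpha)\step\rho S(\lst(\alpha'')).
  \]
  Here symbols and rules serve as fresh actions. The stack $\alpha''$ is
  the successor stack if the child list is empty. Otherwise it is
  obtained by applying $\rest$ to the last member of that list, which is
  found as above. The extended system is thus first-order of the same
  kind. The new steps are deterministic, so $g$ is valid exactly when
  $G_1(\eps)\sim G_2(\eps)$. \qed
\end{proof}

\end{document}
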